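\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\maxlin}{Max-2-LIN$(\mathbb{Z}_2)$}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sdp}{sdp}

\title{A Simple Integrality Gap for Unique Games on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Agarwal, Kindler, Kolla and
Trevisan that the Goemans--Williamson semidefinite program (SDP) for \maxlin{}
has an $\epsilon$ versus $\epsilon^{3/2}$ integrality gap on the hypercube. The
proof projects the cube onto a planar grid. It yields the stronger gap
$\epsilon$ versus $\epsilon^2\log(1/\epsilon)$, which is optimal up to the
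logarithm.
\end{abstract}

\section{Introduction}

Khot's \emph{Unique Games Conjecture} \cite{Kho02} says that, over large
alphabets, it is NP-hard to tell almost satisfiable systems of two-variable
permutation constraints from systems in which only a small fraction of the
constraints can be satisfied. It implies that semidefinite programming gives the
best efficient approximation for Max-Cut \cite{KKMO}, and for constraint
satisfaction problems in general \cite{Rag08}. A proof of the conjecture was
recently announced \cite{OAI26}; nothing below depends on it.

The case of two labels is \maxlin. If the Goemans--Williamson (GW) SDP reports
that a $\delta$ fraction of the constraints must fail, then hyperplane rounding
fails at most a $\sqrt\delta$ fraction in expectation \cite{GW95}. On general
constraint graphs this square root cannot be avoided \cite{FS}.

Particular constraint graphs can be much easier. Good algorithms are known for
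expanders \cite{AKKSTV} and for graphs with few large eigenvalues \cite{Kol11}.
The hypercube belongs to neither class, which led Agarwal, Kindler, Kolla and
Trevisan \cite{AKKT} to test the GW SDP on it. Their main theorem gives, for
every small $\epsilon$ and all $d\ge d(\epsilon)$, an instance on the
$d$-dimensional cube with true optimum $1-\Omega(\epsilon)$ and SDP optimum
$1-O(\epsilon^{3/2})$. We know of no later simplification or improvement.

\subsection{Our results}

We give a simpler proof of that theorem, in the following stronger form.

\begin{theorem*}[Main]
For every $0<\epsilon\le 1/2$ and every $d\ge 2/\epsilon^2$, there is a
\maxlin{} instance on the hypercube $Q_d$ in which the best assignment satisfies
a $1-\Theta(\epsilon)$ fraction of the constraints, while the GW SDP optimum is
$1-O(\epsilon^2\log(1/\epsilon))$.
\end{theorem*}

Since $\epsilon^2\log(1/\epsilon)=O(\epsilon^{3/2})$, this contains the theorem
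of \cite{AKKT}. By the rounding guarantee above, the exponent $2$ cannot be
increased.

\paragraph{Our Techniques.}
In \cite{AKKT}, an edge carries an inequality if it changes the \emph{parity} of
the first $\Theta(\sqrt d)$ bits while the majority of the other bits is $0$. We
replace that parity by the \emph{majority} of half of the bits. The Hamming
weights of the two halves then place each vertex on a square grid, and the
inequality edges are those crossing one ray from the centre of the grid. Both
bounds can be read off this picture. A unit vector can change sign gradually on
a trip around the centre, by turning through half the polar angle. A Boolean
assignment must violate an edge on each such trip.

This change removes the harder steps of the original proof. There, the
combinatorial bound takes two symmetrizations of an optimal assignment and a
Fourier-analytic inequality for majority; a second proof in the same paper uses
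integral flows and a decomposition into matchings. Here it is a union bound. The
piecewise vector solution with a tuned width becomes a single formula, and
tensor products of instances and solutions are replaced by one linear map. The
only outside facts we need are the textbook facts about binomial coefficients
in Section~\ref{sec:notation}.

\paragraph{Earlier ideas that we use.}
From \cite{AKKT} we take the plan of working in dimension about $\epsilon^{-2}$
and then filling larger cubes with edge-disjoint copies. Planar vectors that
depend on Hamming weights and inconsistent cycles as certificates also appear
there, as does a remark, without details, that the paths in their cycles can be
found probabilistically. The half-angle configuration on a planar grid is the
\emph{half-vortex} of Villain \cite{Vil77} from the theory of spin glasses, where
its logarithmic energy is well known; see also \cite{KAFS}. Averaging over random
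maximal chains is the idea of Lubell's proof of Sperner's theorem \cite{Lub66}.
Our contribution is to see that the half-vortex lifts to the hypercube with both
bounds intact.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} builds and
analyzes the instance, and Section~\ref{sec:preserve} carries it to all larger
dimensions. Section~\ref{sec:triangle}, which the main theorem does not need,
comments on triangle inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{sec:notation}

The hypercube $Q_d$ has vertex set $\{0,1\}^d$, and its $d2^{d-1}$ edges join
the strings that differ in one bit. We write $|x|$ for the Hamming weight of
$x$. All constants hidden by $O$, $\Omega$ and $\Theta$ are absolute. We use that
$\binom ni$ is symmetric and unimodal in $i$, and that for $n\ge1$
\begin{equation}\label{eq:binom}
  \max_i\binom ni\le\frac{2^n}{\sqrt n},
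  \qquad\qquad
  \sum_{i=0}^n\binom ni^2=\binom{2n}{n}\ge\frac{4^n}{2\sqrt n}.
\end{equation}

\subsection{\texorpdfstring{\maxlin}{Max-2-LIN} and the Goemans--Williamson SDP}

From now on, as in \cite{AKKT}, values measure what is \emph{not} satisfied.

\begin{definition}[\maxlin]
An instance $I$ is a graph with each edge marked as an \emph{equality} or an
\emph{inequality}. An assignment of signs $\pm1$ to the vertices violates an
equality edge if its ends differ, and an inequality edge if they agree. The
\emph{combinatorial value} $\val(I)$ is the least fraction of edges violated by
an assignment.
\end{definition}

A cycle with an odd number of inequality edges is \emph{inconsistent}. Every
assignment violates an edge of such a cycle, because it changes sign an even
number of times around it.

\begin{definition}[GW SDP]
A solution gives each vertex $u$ a unit vector $\mathbf w_u$. The \emph{cost} of
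an edge $uv$ is $\frac14\|\mathbf w_u-\mathbf w_v\|^2$ for an equality and
$\frac14\|\mathbf w_u+\mathbf w_v\|^2$ for an inequality. The \emph{SDP value}
$\sdp(I)$ is the minimum, over all solutions, of the average cost of an edge.
\end{definition}

\section{Main Theorem}\label{sec:main}

\begin{theorem}[Main]\label{thm:main}
For all $0<\epsilon\le1/2$ and $d\ge2/\epsilon^2$ there is an instance $I$ on
$Q_d$ with $\val(I)=\Theta(\epsilon)$ and
$\sdp(I)=O(\epsilon^2\log(1/\epsilon))$.
\end{theorem}

One lemma supplies a gap in a single dimension, and another extends it.

\begin{lemma}[Main Lemma]\label{lem:main}
For every odd $n\ge3$ there is an instance $I_n$ on $Q_{2n}$ with
$\val(I_n)=\Theta(1/\sqrt n)$ and $\sdp(I_n)=O((\log n)/n)$.
\end{lemma}

\begin{lemma}[Gap Preservation]\label{lem:preserve}
For every instance $I$ on $Q_m$ and every $d\ge m$ there is an instance $I'$ on
$Q_d$ with $\frac12\val(I)\le\val(I')\le2\val(I)$ and $\sdp(I')\le2\sdp(I)$.
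\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the largest odd integer with $n\le\epsilon^{-2}$. Then $n\ge3$,
$n\ge\epsilon^{-2}/2$ and $2n\le d$. Apply Lemma~\ref{lem:preserve} to $I_n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Write the vertices of $Q_{2n}$ as pairs $(x,y)$ with $x,y\in\{0,1\}^n$. The map
\[
  (x,y)\longmapsto(|x|,|y|)
\]
sends vertices and edges of the cube to points and edges of the square grid
$\{0,\dots,n\}^2$. We say that a vertex or edge lies \emph{over} its image. Since
$n$ is odd, the centre $C=(n/2,n/2)$ is the midpoint of a grid cell. Draw the ray
from $C$ straight down.

\begin{definition}[The instance $I_n$]
An edge of $Q_{2n}$ is an inequality if its image crosses the ray, and an
equality otherwise.
\end{definition}

For integers $0\le k<n/2$, let the \emph{ring} $R_k$ be the grid cycle bounding
the square $[k,n-k]^2$. The rings partition the grid points, and each ring
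crosses the ray exactly once (Figure~\ref{fig:grid}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
  \draw[gray!40] (0,0) grid (5,5);
  \draw[thick] (0,0) rectangle (5,5);
  \draw[thick] (1,1) rectangle (4,4);
  \draw[thick] (2,2) rectangle (3,3);
  \foreach \j in {0,1,2} \draw[line width=3pt] (2,\j) -- (3,\j);
  \draw[dashed,->] (2.5,2.5) -- (2.5,-0.8);
  \fill (2.5,2.5) circle (1.5pt);
  \node at (2.73,2.73) {\scriptsize $C$};
  \node at (5.45,3.5) {$R_0$};
  \node at (4.45,3.5) {$R_1$};
  \node at (3.45,2.5) {$R_2$};
\end{tikzpicture}
\caption{The rings and the ray for $n=5$. The inequality edges lie over the
heavy edges.}
\label{fig:grid}
\end{figure}

Lemma~\ref{lem:main} consists of the following two bounds.

\begin{lemma}\label{lem:sdp}
$\sdp(I_n)\le16(1+\ln n)/n$.
\end{lemma}

\begin{lemma}\label{lem:comb}
$1/(8\sqrt n)\le\val(I_n)\le1/(2\sqrt n)$.
\end{lemma}

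\subsection{Proof of Lemma~\ref{lem:sdp}}

Let $\theta(P)\in(0,2\pi)$ be the polar angle of a grid point $P$ about $C$,
measured counterclockwise from the ray. Give every vertex over $P$ the vector
\[
  \Bigl(\cos\tfrac{\theta(P)}2,\ \sin\tfrac{\theta(P)}2\Bigr).
\]

Consider an edge over the grid edge $PP'$, and let $\varphi=\angle PCP'$. For an
equality edge $|\theta(P)-\theta(P')|=\varphi$, so its two vectors make the angle
$\varphi/2$. For an inequality edge $|\theta(P)-\theta(P')|=2\pi-\varphi$, so
they make the angle $\pi-\varphi/2$. In both cases the cost is
$\sin^2(\varphi/4)$.

We have $\varphi\le\pi/2$, since $|CP|^2+|CP'|^2\ge\frac12+\frac12=|PP'|^2$.
Also $|CP|\sin\varphi$ is the distance from $P$ to the line $CP'$, which is at
most $|PP'|=1$. So the cost is at most $\sin^2\varphi\le|CP|^{-2}$. A random
endpoint of a random edge is a uniform vertex, and therefore
\[
  \sdp(I_n)\le\mathbb E\,|CP|^{-2},
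  \qquad\text{where $P=(|x|,|y|)$ for uniform $x,y$.}
\]
By \eqref{eq:binom}, each grid point has probability at most $1/n$. A ring with
side length $s$ has $4s$ points, all at distance at least $s/2$ from $C$. Hence
\[
  \sdp(I_n)\le\sum_{s=1,3,\dots,n}\frac{4s}{n}\cdot\frac4{s^2}
  \le\frac{16(1+\ln n)}{n}. \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:comb}}

Choose two independent, uniformly random orderings of $\{1,\dots,n\}$. Let $x^i$
be the indicator string of the first $i$ elements of the first ordering, and
define $y^j$ likewise from the second. The map $(i,j)\mapsto(x^i,y^j)$ embeds the
grid in the cube. By symmetry, it takes each grid edge to a uniformly random edge
over it. It takes $R_k$ to a cycle $\widetilde R_k$ with exactly one inequality
edge, so $\widetilde R_k$ is inconsistent.

The number of edges over the grid edge from $(i,j)$ to $(i+1,j)$ is
\begin{equation}\label{eq:count}
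  n\binom{n-1}{i}\binom nj:
\end{equation}
choose the bit of $x$ that changes, then the other bits of $x$, then $y$. If
this grid edge belongs to $R_k$, then $k\le i\le n-1-k$ and $j\in\{k,n-k\}$, so
the number is at least
\[
  N_k:=n\binom{n-1}{k}\binom nk=(n-k)\binom nk^2\ge\frac n2\binom nk^2 .
\]
The same count applies to the vertical edges of $R_k$. Thus each edge over $R_k$
belongs to $\widetilde R_k$ with probability at most $1/N_k$.

Now fix any assignment. The cycle $\widetilde R_k$ always contains a violated
edge, so by the union bound at least $N_k$ edges over $R_k$ are violated. The
rings are disjoint and $Q_{2n}$ has $n4^n$ edges, so \eqref{eq:binom} gives
\[
  \val(I_n)\ge\frac1{n4^n}\sum_{k<n/2}\frac n2\binom nk^2
  =\frac{1}{4\cdot4^n}\binom{2n}{n}\ge\frac1{8\sqrt n}.
\]

For the upper bound, a constant assignment violates only the inequality edges.
Summing \eqref{eq:count} over $j<n/2$ with $i=(n-1)/2$ shows that there are
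$n\binom{n-1}{i}2^{n-1}\le n\binom ni2^{n-1}\le n4^n/(2\sqrt n)$ of them. \qed

\section{Proof of Lemma~\ref{lem:preserve}}\label{sec:preserve}

Cut a string in $\{0,1\}^d$ into $q=\lfloor d/m\rfloor$ full blocks of $m$ bits
and a remainder, and pad the remainder with zeros to length $m$. Let
$\sigma:\{0,1\}^d\to\{0,1\}^m$ be the bitwise sum of all these blocks modulo $2$.
Then $\sigma$ takes edges to edges. Define $I'$ by giving each edge the
constraint that its image has in $I$.

\paragraph{Upper bounds.}
Each vertex of $Q_m$ has $2^{d-m}$ preimages, and each direction of $Q_m$ comes
from at most $q+1\le2d/m$ directions of $Q_d$. So the image of a uniform edge of
$Q_d$ is any given edge of $Q_m$ with at most twice the uniform probability.
Composing an optimal SDP solution or assignment for $I$ with $\sigma$ gives
$\sdp(I')\le2\sdp(I)$ and $\val(I')\le2\val(I)$.

\paragraph{Lower bound.}
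Fix all the bits outside one full block. On the resulting subcube $\sigma$ is an
isomorphism onto $Q_m$, so this subcube carries a copy of $I$. These copies are
edge-disjoint, and together they contain a $qm/d\ge1/2$ fraction of the edges.
Every assignment violates at least a $\val(I)$ fraction of each copy, so
$\val(I')\ge\frac12\val(I)$. \qed

\section{Adding triangle inequalities}\label{sec:triangle}

Agarwal et al.\ show that their gap disappears when the SDP also requires
squared distances among the vectors $\pm\mathbf w_u$ to obey the triangle
inequality. They conjecture that this stronger SDP approximates the combinatorial
value within a constant factor on every hypercube instance.

Our instances agree with that conjecture. As noted in \cite{AKKT}, following an
inconsistent cycle and changing sign at each inequality edge leads from some
$\mathbf w_u$ to $-\mathbf w_u$. The triangle inequalities then force the costs
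on the cycle to sum to at least $\frac14\|2\mathbf w_u\|^2=1$. Taking
expectations over $\widetilde R_k$ shows that the edges over $R_k$ have total
cost at least $N_k$. So the stronger SDP has value at least $1/(8\sqrt n)$ on
$I_n$, and the copies in Section~\ref{sec:preserve} carry half of this bound to
every larger dimension.

For the basic SDP, we leave open whether the factor $\log(1/\epsilon)$ in
Theorem~\ref{thm:main} can be removed.

\begin{thebibliography}{99}

\bibitem{AKKT}
N.~Agarwal, G.~Kindler, A.~Kolla and L.~Trevisan.
Unique Games on the hypercube.
\emph{Chicago Journal of Theoretical Computer Science}, 2015. arXiv:1405.1374.

\bibitem{AKKSTV}
S.~Arora, S.~Khot, A.~Kolla, D.~Steurer, M.~Tulsiani and N.~Vishnoi.
Unique games on expanding constraint graphs are easy.
In \emph{STOC}, 2008.

\bibitem{FS}
U.~Feige and G.~Schechtman.
On the optimality of the random hyperplane rounding technique for MAX CUT.
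\emph{Random Structures \& Algorithms} 20 (2002), 403--440.

\bibitem{GW95}
M.~X. Goemans and D.~P. Williamson.
Improved approximation algorithms for maximum cut and satisfiability problems
using semidefinite programming.
\emph{Journal of the ACM} 42 (1995), 1115--1145.

\bibitem{Kho02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{STOC}, 2002.

\bibitem{KKMO}
S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM Journal on Computing} 37 (2007), 319--357.

\bibitem{Kol11}
A.~Kolla.
Spectral algorithms for unique games.
\emph{Computational Complexity} 20 (2011), 177--206.

\bibitem{KAFS}
R.~V. Kulkarni, E.~Almaas, K.~D. Fisher and D.~Stroud.
Fractional vortices in the XY model with $\pi$ bonds.
arXiv:cond-mat/0008471, 2000.

\bibitem{Lub66}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{Journal of Combinatorial Theory} 1 (1966), 299.

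\bibitem{OAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Rag08}
P.~Raghavendra.
Optimal algorithms and inapproximability results for every CSP?
In \emph{STOC}, 2008.

\bibitem{Vil77}
J.~Villain.
Two-level systems in a spin-glass model: I.
\emph{Journal of Physics C} 10 (1977), 4793.

\end{thebibliography}
\end{document}
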